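\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,booktabs,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\fs}{f_{\mathrm{start}}}
\newcommand{\fe}{f_{\mathrm{end}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\MM}[1]{\textsc{Maxmin #1 Reconfiguration}}
\newcommand{\Gap}[2]{\textsc{Gap$_{#1}$ #2 Reconfiguration}}

\title{Exact Approximation Thresholds for\\ $q$-CSP Reconfiguration}
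\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MM{$q$-CSP} asks for a walk between two satisfying assignments of a $q$-CSP instance, one variable at a time, whose worst assignment satisfies as many constraints as possible.
Hirahara and Ohsaka showed that its gap version passes from $\NP$ to $\PSPACE$-complete at $2^{1-q}$, and asked whether the case $q=3$ is tractable just below $\frac14$.
We show that it is $\NP$-hard, and we determine the exact polynomial-time threshold in both arities where it is positive.
For instances in which constraints may repeat, the optimal approximation factor over large alphabets is
\[
s_2=0.48805\ldots\ \text{ for } q=2,
\qquad
s_3=\tfrac{9\sqrt{33}-32}{97}=0.20310\ldots\ \text{ for } q=3:
\]
a deterministic algorithm achieves $s_q-\eps$, and achieving $s_q+\eps$ is $\NP$-hard.
This completes a $\cP$\,/\,$\NP$-complete\,/\,$\PSPACE$-complete classification for every arity and every soundness other than the thresholds themselves.
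We also prove that the optimal factor for \MM{E$k$-SAT} is $1-\frac1k\pm O(\frac1{k^2})$; it was known to lie between about $1-\frac2k$ and $1-\frac1{10k}$.
\end{abstract}

\section{Introduction}

A $q$-CSP instance consists of variables over a finite alphabet and constraints that each read $q$ variables.
A \emph{reconfiguration sequence} is a sequence of assignments in which each step changes at most one variable.
Deciding whether two satisfying assignments are joined by a sequence of satisfying assignments is $\PSPACE$-complete, already for 3-SAT \cite{GKMP09}.
This paper concerns the following relaxation \cite{IDH11,Ohs23}.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\MM{$q$-CSP}\\[2pt]
\textbf{Input:} a $q$-CSP instance $G$ with two satisfying assignments $\fs$ and $\fe$.\\
\textbf{Output:} a reconfiguration sequence that begins at $\fs$ and finishes at $\fe$.\\
\textbf{Goal:} maximize the fraction of constraints satisfied by its worst assignment.
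\end{minipage}}
\end{center}

\noindent
In \Gap{1,s}{$q$-CSP}, one must distinguish optimum $1$ from optimum less than $s$.
As in \cite{Ohs24}, several constraints may be placed on the same variables.
This is the form in which instances arise from $q$-query verifiers, and it amounts to allowing polynomially bounded weights.
An instance with at most one constraint on each set of variables is called \emph{simple}.

There are two thresholds to locate: where the gap problem leaves $\cP$, and where it leaves $\NP$.
Hirahara and Ohsaka \cite{HO26} recently showed that the second is $2^{1-q}$.
The first is the best factor that an efficient algorithm can achieve.
It is $0$ for $q\ge4$ \cite{Ohs24}.
For $q=2$, Guruswami, Karthik, Manurangsi, Ren, and Wu \cite{GKMRW} showed that it is $\frac12$ on simple instances.
For $q=3$, the table of known results in \cite{HO26} lists no algorithm for general instances and no hardness below $\frac14$.
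The open problem of \cite{HO26} is whether a $(\frac14-\eps)$-factor approximation for $q=3$ is in $\cP$ or is $\NP$-hard.

\subsection{Our Results}

We determine the polynomial-time threshold for $q=2$ and $q=3$. Define
\begin{align}\label{eq:constants}
s_2:=\frac{r}{1+r},\ \text{ where }\ r:=\min_{\delta\ge0}\frac{(1+\delta)(1+4\delta^2)}{1+2\delta},
\qquad\text{and}\qquad
s_3:=\frac{9\sqrt{33}-32}{97}.
\end{align}
Numerically, $s_2=0.48805\ldots$ and $s_3=0.20310\ldots$.

\begin{theorem}[informal; see Theorems~\ref{thm:alg} and~\ref{thm:hard}]\label{thm:main}
Let $q\in\{2,3\}$ and $\eps>0$.
Over every fixed alphabet, \MM{$q$-CSP} has a deterministic polynomial-time $(s_q-\eps)$-factor approximation algorithm.
Over some fixed alphabet, it is $\NP$-hard to distinguish the following cases.
\begin{description}
\item[(Completeness)] Some reconfiguration sequence from $\fs$ to $\fe$ never violates a constraint.
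\item[(Soundness)] Every such sequence at some point satisfies less than an $(s_q+\eps)$-fraction of the constraints.
\end{description}
For $q=3$, hardness with soundness $\sqrt5-2+\eps=0.2360\ldots+\eps$ holds on simple instances.
\end{theorem}

Both $s_3$ and $\sqrt5-2$ are below $\frac14$, so the answer to the question of \cite{HO26} is ``$\NP$-hard'' whether or not constraints may repeat.
Perhaps more surprisingly, $s_2<\frac12$.
Unless $\cP=\NP$, the algorithm of \cite{GKMRW} therefore has no extension to weighted instances.
In contrast, weights do not affect the approximation thresholds of problems such as \textsc{Max Cut} and \textsc{Max 2-SAT} \cite{CST01}.

Together with \cite{HO26,Ohs24}, Theorem~\ref{thm:main} gives the following classification; see also Table~\ref{tab:summary}.

\begin{corollary}\label{cor:main}
Put $s_q:=0$ for $q\ge4$. Let $q\ge2$ and $s\in(0,1]$.
For every sufficiently large fixed alphabet, \Gap{1,s}{$q$-CSP} is
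\begin{itemize}
\item in $\cP$ if $s<s_q$;
\item $\NP$-complete if $s_q<s<2^{1-q}$;
\item $\PSPACE$-complete if $s>2^{1-q}$.
\end{itemize}
The middle range is nonempty for every $q$.
\end{corollary}

\begin{table}[t]
\centering
\caption{The ranges of soundness in Corollary~\ref{cor:main}. The algorithms and $\NP$-hardness results in the starred entries are new. $\NP$-membership and the last column are from \cite{HO26}.}
\label{tab:summary}
\medskip
\begin{tabular}{cccc}
\toprule
arity & in $\cP$ & $\NP$-complete & $\PSPACE$-complete\\
\midrule
$2$ & $(0,\,0.48805\ldots)^*$ & $(0.48805\ldots,\,\frac12)^*$ & $(\frac12,1]$\\[2pt]
$3$ & $(0,\,0.20310\ldots)^*$ & $(0.20310\ldots,\,\frac14)^*$ & $(\frac14,1]$\\[2pt]
$q\ge4$ & --- & $(0,\,2^{1-q})$ \cite{Ohs24} & $(2^{1-q},1]$\\
\bottomrule
\end{tabular}
\end{table}

The thresholds are governed by a few variables of very high degree.
Such variables also settle the asymptotics of \MM{E$k$-SAT}, where each constraint is a clause on exactly $k$ Boolean variables.
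For this problem, Hirahara and Ohsaka \cite{HO25b} gave a $(1-\frac1{k-1}-\frac1k)$-factor algorithm and, for large $k$, $\PSPACE$-hardness at $1-\frac{3-\eps}{28k}$.
We improve both bounds so that they agree to first order.

\begin{theorem}[informal; see Theorem~\ref{thm:sat}]\label{thm:intro-sat}
For large $k$, \MM{E$k$-SAT} can be approximated in deterministic polynomial time within a factor of $1-\frac1k-2^{-\Omega(k)}$, and is $\PSPACE$-hard to approximate within a factor of $1-\frac1{k+O(1)}$.
If all clauses must be distinct, the threshold is still $1-\frac{1\pm o(1)}k$.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:overview} outlines the proofs, Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:schedule} solves the extremal problem from which $s_2$ and $s_3$ arise.
Sections~\ref{sec:alg} and~\ref{sec:hard} give the algorithm and the matching reductions.
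Section~\ref{sec:sat} treats E$k$-SAT.

\section{Proof Overview}\label{sec:overview}

\subsection{\texorpdfstring{$(s_q-\eps)$-factor}{Optimal} Approximation (Sections~\ref{sec:schedule} and~\ref{sec:alg})}

We single out logarithmically many high-degree variables, called \emph{hubs}.
Let $W$ be the fraction of constraints that contain at most one non-hub.
These constraints become unary once the hubs are assigned, so their reconfiguration problem can be solved exactly.
If the optimum is $1$, this yields value at least $W$.

Our second strategy switches each variable once, directly from its starting value to its ending value.
The non-hubs switch at random times in $[0,1]$.
If all hubs switch at time $\frac12$, the value is about $2^{1-q}(1-W)$ or more.
The better of the two strategies already achieves about $\frac13$ for $q=2$ and $\frac15$ for $q=3$.

Reaching $s_q$ requires a better schedule for the hubs.
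One option is to switch all of them before time $\frac12$.
At that moment an unswitched hub helps the constraints that it shares with non-hubs, and hurts those that it shares with switched hubs.
We choose the time at which these effects cancel in total, and sort the hubs by their net effect.
This is optimal for $q=2$.
For $q=3$ it suffices when few constraints contain exactly two hubs.
Otherwise we either switch a very heavy hub last, or use a balanced split of the hubs that leaves enough pairs uncut (Lemma~\ref{lem:bisect}).

\subsection{\texorpdfstring{$\NP$-hardness of $(s_q+\eps)$-factor}{NP-hardness of} Approximation (Section~\ref{sec:hard})}

We add $q$ hubs to an expanding instance of \textsc{Max 2-CSP}, and give each variable a \emph{phase} that runs from $0$ to $5$.
Each constraint requires the phases of its variables to be close.
In the interior phases, the 2-CSP constraints are checked as well.
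In the soundness case, passing through these phases keeps only the constraints with at most one non-hub, to which we give total weight $s_q$.
The alternative is to jump over the interior phases.
By expansion, the value during a jump is bounded in terms of the number of hubs that have jumped and the fraction of the other variables that have.
We choose the weights so that every jump also drops to about $s_q$.

\subsection{Threshold for \texorpdfstring{E$k$-SAT}{Ek-SAT} (Section~\ref{sec:sat})}

We pad a hard 3-CNF formula with variables that are initially false, and add clauses that penalize the moment when the first of them becomes true.
The 3-CNF formula needs only an $O(\frac1k)$-fraction of the weight, so almost all the weight goes to these added clauses.
The algorithm walks from the two endpoints to two \emph{independent} random assignments.
It then pays the maximum of the two losses instead of their sum.

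\subsection{Discussion and Open Problems}

Corollary~\ref{cor:main} does not cover the boundary values $s=s_q$ and $s=2^{1-q}$.
For simple 3-CSP instances, we show only that the polynomial-time threshold lies in $[s_3,\sqrt5-2]$.
The exact threshold of \MM{E$k$-SAT} for a fixed $k\ge3$ also remains open.

\section{Related Work}\label{sec:related}

\paragraph{Approximability of reconfiguration problems.}
Ito et al.\ \cite{IDH11} proved the first $\NP$-hardness results for approximate reconfiguration.
$\PSPACE$-hardness of approximation was established independently in \cite{HO24} and \cite{GKMRW}, and carries over to many problems by the reductions of Ohsaka \cite{Ohs23}.
The closest work to ours is \cite{HO26}.
It also gives a $(2^{1-q}-\eps)$-factor algorithm for regular instances, and concludes that hardness below $\frac14$ for $q=3$ would need very irregular instances.
The 2-CSP algorithm of \cite{GKMRW} rests on ordering the vertices of an $m$-edge graph so that each prefix cuts at most $m/2+7m^{4/5}$ edges.
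Such an ordering need not exist with parallel edges, so their result is consistent with Theorem~\ref{thm:main}.

\paragraph{Techniques that we borrow.}
High-degree variables are treated separately in \cite{GKMRW,HO25a,HO26}, and derandomization by $2q$-wise independent buckets is from \cite{HO26}.
Using a few control variables to switch an $\NP$-hard instance on and off goes back to \cite{IDH11,Ohs24}.
Lemma~\ref{lem:expand} hides an edge among independent coordinates, in the manner of Feige and Kilian \cite{FK00}.
For E$k$-SAT, both the use of Horn clauses as a barrier and the walk through a random assignment are due to \cite{HO25b}.
The main new ingredients here are the scheduling theorem of Section~\ref{sec:schedule} and the reductions that match it.

\section{Preliminaries}\label{sec:pre}

\paragraph{Notations.}
We write $[n]:=\{1,\dots,n\}$, and $\iv{P}$ for the indicator of a statement $P$.
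For weights $(h_x)$ and a set $S$, we put $h(S):=\sum_{x\in S}h_x$.

\paragraph{Problem definition.}
A $q$-CSP instance is $G=(V,E,\Sigma,\Psi)$, where $E$ is a multiset of $m\ge1$ subsets of $V$ of size $q$, and $\Psi$ gives a predicate $\psi_e\colon\Sigma^e\to\{0,1\}$ for each member $e$ of $E$.
The \emph{value} of an assignment $f\colon V\to\Sigma$ is the fraction of constraints that it satisfies.
The value of a reconfiguration sequence is the least value of its assignments.
We write $\opt$ for the largest value of a sequence from $\fs$ to $\fe$.

\paragraph{Known results.}
The first result below is used only for Corollary~\ref{cor:main}.
The proof of its $\NP$-membership part is not affected by repeated constraints, when degrees are counted with multiplicity.

\begin{theorem}[\cite{HO26,Ohs24}]\label{thm:known}
Let $q\ge2$ and $s\in(0,1]$.
If $s<2^{1-q}$, then \Gap{1,s}{$q$-CSP} is in $\NP$ over every fixed alphabet.
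Over sufficiently large fixed alphabets, it is $\PSPACE$-complete if $s>2^{1-q}$, and $\NP$-hard if $q\ge4$.
\end{theorem}

\begin{theorem}[\cite{ALMSS98,AS98,Raz98}; see \cite{Fei98} for regularity]\label{thm:raz}
For each $\eps>0$ there is an alphabet over which it is $\NP$-hard to distinguish satisfiable 2-CSP instances from those in which all assignments have value at most $\eps$.
The underlying graph may be taken to be simple, bipartite, biregular, and of degree $O_\eps(1)$.
\end{theorem}

\begin{theorem}[\cite{HO24,GKMRW,Ohs23}]\label{thm:pcrp}
For some $\eta_0>0$, \Gap{1,1-\eta_0}{E3-SAT} is $\PSPACE$-hard, even if each variable occurs in $O(1)$ clauses.
\end{theorem}

We also use the standard fact that, for fixed $\ell$ and a fixed power of two $R$, one can list in polynomial time a family of maps $[n]\to[R]$ whose random member has uniform, $\ell$-wise independent values \cite[Section~3.5]{Vad12}.

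\paragraph{The constants.}
The minimum in \eqref{eq:constants} is attained at the positive root $\delta_2=0.09871\ldots$ of $16\delta^3+20\delta^2+8\delta=1$.
The number $s_3$ is the positive root of $97s^2+64s-17=0$, which we use in the form
\begin{align}\label{eq:s3}
18(1-4s_3)(1-s_3)=(13s_3-1)^2.
\end{align}

\section{Scheduling High-degree Variables}\label{sec:schedule}

In this section, we study a continuous model of the second strategy of Section~\ref{sec:overview}.

\begin{definition}
A \emph{$q$-profile} on a finite set $H$ of hubs is a probability distribution $w$ on the subsets $J\subseteq H$ with $|J|\le q$.
Let $w_j$ be the total weight of the sets of size $j$, and let $W:=w_{q-1}+w_q$.
For $S\subseteq H$ and $\theta\in[0,1]$, define (with $0^0=1$)
\begin{align}\label{eq:Phi}
\Phi(S,\theta):=\sum_J w(J)\Bigl(\iv{J\subseteq S}\,\theta^{q-|J|}+\iv{J\cap S=\emptyset}\,(1-\theta)^{q-|J|}\Bigr).
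\end{align}
A \emph{route} goes from $(\emptyset,0)$ to $(H,1)$ by finitely many moves, each of which either adds one hub to $S$ or increases $\theta$ continuously.
Its \emph{value} is the minimum of $\Phi$ along it.
\end{definition}

One should think of $w(J)$ as the weight of the constraints whose set of hubs is $J$.
Suppose that the hubs in $S$ have switched, and that each non-hub has switched independently with probability $\theta$.
Then $\Phi(S,\theta)$ is the expected weight of the constraints that are entirely switched or entirely unswitched.

\begin{theorem}\label{thm:route}
Let $q\in\{2,3\}$. Every $q$-profile with $W<s_q$ has a route of value at least $s_q$.
\end{theorem}

We will use the following observation twice: if real numbers with sum zero are sorted in increasing order, then every suffix has nonnegative sum.

\subsection{Proof of Theorem~\ref{thm:route} for \texorpdfstring{$q=2$}{q=2}}

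Write $a:=w_1$, $b:=w_2$, and $c:=w_0=1-W>\frac12$.
Let $h_x:=w(\{x\})$, and let $\mu(S)$ be the weight of the pairs not cut by $S$.
Expanding \eqref{eq:Phi} gives
\begin{align}\label{eq:Phi2}
\Phi(S,\tfrac12-\delta)=\frac{a+c}2+2c\delta^2+\delta\bigl(a-2h(S)\bigr)+\mu(S).
\end{align}

Suppose first that $4bc\ge a^2$.
Add all hubs at $\theta=0$, where $\Phi\ge c>\frac12$.
Afterwards, minimizing \eqref{eq:Phi2} over $\delta$ shows that
$\Phi(H,\theta)\ge\frac{a+c}2+b-\frac{a^2}{8c}\ge\frac12>s_2$.

Suppose now that $4bc<a^2$, and let $\delta:=b/a<a/(4c)<\frac14$.
Let $d_x$ be the weight of the pairs containing $x$.
The scores $2\delta h_x-d_x$ sum to $2\delta a-2b=0$.
Add the hubs at $\theta=\frac12-\delta$ in increasing order of score.
Since $\mu(S)\ge b-\sum_{x\notin S}d_x$, each prefix $S$ satisfies
\[
\Phi(S,\tfrac12-\delta)\ge\frac{a+c}2+2c\delta^2+\sum_{x\notin S}(2\delta h_x-d_x)\ge\frac{a+c}2+2c\delta^2.
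\]
The same bound holds on the rest of the route.
Indeed, $\Phi(\emptyset,\frac12-\delta')$ increases with $\delta'$ for $\delta'\ge0$, and $\Phi(H,\frac12-\delta')$ decreases with $\delta'$ for $\delta'\le a/(4c)$.
Finally, $a=W/(1+\delta)$ and $W<s_2$ give
\[
\frac{a+c}2+2c\delta^2
=\frac{W}{2(1+\delta)}+(1-W)\frac{1+4\delta^2}2
\ge\frac{s_2}{2(1+\delta)}+(1-s_2)\frac{1+4\delta^2}2\ge s_2.
\]
The last inequality rearranges to $\frac{s_2}{1-s_2}\le\frac{(1+\delta)(1+4\delta^2)}{1+2\delta}$, which holds by \eqref{eq:constants}. \qed

\subsection{Fractional Bisections}

Let $(h_x)_{x\in H}$ be positive weights with sum $1$.
A \emph{fractional bisection} is a vector $z\in[-1,1]^H$ that satisfies $\sum_xh_xz_x=0$ and has at most one coordinate outside $\{-1,1\}$.

\begin{lemma}\label{lem:bisect}
If $h_{\max}:=\max_xh_x<\frac12$, then there is a random fractional bisection $\bm z$ such that, for all $x\ne y$,
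\[
P(x,y):=\E\Bigl[\frac{1+\bm z_x\bm z_y}2\Bigr]\ge\min\Bigl\{\frac13,\ \frac1{2h_{\max}}-1\Bigr\}.
\]
\end{lemma}

\begin{proof}
We merge the elements into three or four groups, solve that case, and undo the merges.
We also maintain the property that $\E|\bm z_x|\ge\frac13$ for every coordinate $x$.

\medskip\noindent\textbf{(Step 1) Merging.}
Start with singletons; there are at least three.
While there are at least five groups, merge the two lightest.
If four groups remain and the second heaviest weighs more than $\frac14$, merge the two lightest once more.
All weights stay below $\frac12$.
Name the final groups so that $h_1\ge h_2\ge\cdots$.

\medskip\noindent\textbf{(Step 2) Four groups.}
Here $h_2,h_3,h_4\le\frac14$.
Give a uniformly random one of these three groups the value $-1$ and the other two the value $1$, and determine $\bm z_1$ from the balance condition.
Each side weighs at most $\frac12$, so $|\bm z_1|\le1$.
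For distinct $i,j\ge2$,
\[
\E[\bm z_i\bm z_j]=-\frac13,\qquad
\E[\bm z_1\bm z_j]=\frac{1-h_1-4h_j}{3h_1}\ge-\frac13,\qquad
|\E\bm z_1|=\frac{1-h_1}{3h_1}\ge\frac13 .
\]
Thus $P\ge\frac13$ for all pairs, and the extra property holds.

\medskip\noindent\textbf{(Step 3) Three groups.}
Choose group $j$ with probability $\pi_j$.
Give the other two groups $i,k$ opposite signs, and balance with $\bm z_j$.
In this outcome $\frac{1+\bm z_i\bm z_j}2=\frac{1-2h_i}{2h_j}$.
The two pairs containing $j$ contribute $1$ in total, and the remaining pair contributes $0$.
Hence
\begin{align}\label{eq:Pij}
P(i,j)=\pi_j\frac{1-2h_i}{2h_j}+\pi_i\frac{1-2h_j}{2h_i}.
\end{align}
As $\E|\bm z_j|\ge1-\pi_j$, the extra property holds whenever all $\pi_j\le\frac23$.

If $h_3\ge\frac14$, take $\pi_j:=\frac{h_j(4h_j-1)}{3(1-2h_i)(1-2h_k)}\ge0$.
The right-hand side of \eqref{eq:Pij} then equals $\frac13$ for every pair.
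Summing over the three pairs shows that $\sum_j\pi_j=1$, and summing over the two pairs containing $j$ shows that $\pi_j\le\frac23$.

If $h_3<\frac14$, take $(\pi_1,\pi_2,\pi_3):=(h_1,h_2,0)/(h_1+h_2)$.
These are at most $\frac23$, because $\frac14<h_2\le h_1<\frac12$.
We obtain
\[
P(1,3)=P(2,3)=\frac{1-2h_3}{2(1-h_3)}\ge\frac13,\qquad P(1,2)=\frac1{h_1+h_2}-1 .
\]
We claim that groups $1$ and $2$ are singletons, so that $P(1,2)\ge\frac1{2h_{\max}}-1$.
This is clear if $|H|=3$.
Otherwise, the last merge left two groups heavier than $\frac14$ untouched, so it created group $3$.
Just before it, some group weighed less than $\frac18$.
A group created by a merge weighs at most twice as much as any other group, and this stays true as the others grow.
So groups $1$ and $2$ were not created by merges.

\medskip\noindent\textbf{(Step 4) Undoing the merges.}
Suppose that group $g$ was formed from $i$ and $j$.
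If $\bm z_g=\pm1$, set $\bm z_i=\bm z_j=\bm z_g$.
Otherwise consider the segment $\{(z_i,z_j)\in[-1,1]^2: h_iz_i+h_jz_j=h_g\bm z_g\}$.
It contains $(\bm z_g,\bm z_g)$, and each of its endpoints has a coordinate in $\{-1,1\}$.
Let $(\bm z_i,\bm z_j)$ be a random endpoint with conditional mean $(\bm z_g,\bm z_g)$.
The result is again a fractional bisection.
We have $P(i,k)=P(j,k)=P(g,k)$ for every other group $k$, and $\E|\bm z_i|,\E|\bm z_j|\ge\E|\bm z_g|$ by convexity.
Since $z_iz_j\ge|z_i+z_j|-1$ on $[-1,1]^2$, we also have $\E[\bm z_i\bm z_j]\ge2\E|\bm z_g|-1\ge-\frac13$; that is, $P(i,j)\ge\frac13$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:route} for \texorpdfstring{$q=3$}{q=3}}

Write $s:=s_3$, $B:=w_2$, $C:=w_3$, $D:=w_0+w_1=1-W$, and $\Lambda:=w_1+B$.
If $D\ge4s$, adding all hubs at $\theta=\frac12$ gives value at least $D/4\ge s$.
If $\Lambda=0$, adding all hubs at $\theta=0$ gives value at least $\min\{D,\,D/4+W\}\ge\frac14$.
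So assume that $\Lambda>0$ and that the deficit $u:=s-D/4$ is positive.
Since $W<s$, we have
\begin{align}\label{eq:ranges}
0<u<u^*:=\frac{5s-1}4<0.00388,\qquad D=4s-4u>0.796,\qquad W=1-4s+4u>0.1875.
\end{align}

\paragraph{Change of variables.}
Define $h_x:=\frac1\Lambda\bigl(w(\{x\})+\frac12\sum_{y\ne x}w(\{x,y\})\bigr)$, so that $h(H)=1$.
Give each pair $J$ the \emph{mass} $w(J)/2$, and each triple $J$ the mass $w(J)$.
Let $\mu(S)$ be the mass of the pairs and triples not cut by $S$.
The total mass is $M:=W-B/2\ge W/2>u$.
Expanding \eqref{eq:Phi} gives
\[
\Phi(S,\tfrac12-\delta)=\frac D4+(3w_0+w_1)\delta^2+\Lambda\delta\bigl(1-2h(S)\bigr)+\mu(S).
\]
Let $\kappa:=D/(D+B)^2\in(0.79,1.26)$, and define
\[
\Xi(S,t):=\kappa t^2+\bigl(1-2h(S)\bigr)t+\mu(S).
\]
Since $\Lambda\le D+B$, we have $\Phi(S,\frac12-\frac t\Lambda)\ge\frac D4+\Xi(S,t)$ whenever $|t|\le\Lambda/2$.

\emph{It suffices to move from $(\emptyset,0.29)$ to $(H,-0.29)$, adding hubs and decreasing $t$, while keeping $\Xi\ge u$.}
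To see this, let $\theta$ be the point of $[0,1]$ nearest to $\frac12-\frac t\Lambda$.
If $|t|\le\Lambda/2$, then $\Phi\ge\frac D4+u=s$.
If $\Lambda/2<|t|\le0.29$, then $\theta\in\{0,1\}$, and $\Phi\ge w_0\ge D-\Lambda>0.796-0.58>s$.
If $\Lambda/2>0.29$, we extend the two ends of the route using $\Xi(\emptyset,t)=\Xi(H,-t)\ge M>u$ for $t\ge0$.

In the first two cases below, all hubs are added at a single $t\in[0,0.29]$.
It is then enough to check that $\Xi(S,t)\ge u$ for each prefix $S$ of the chosen order, because $\Xi(H,t')=\kappa t'^2-t'+M$ is decreasing for $t'\le0.29$.

\paragraph{(Case 1) $B\le6u$.}
Let $T:=\frac32(1-4s)=0.2813\ldots$.
By \eqref{eq:ranges}, $B+3C=3W-2B\ge2T\ge B$.
Lower the masses of the triples until they total $(2T-B)/3$; this can only decrease $\mu$.
The total mass is now $\frac B6+\frac{2T}3$.
Let $d_x$ be the new mass of the pairs and triples containing $x$, so that $\sum_xd_x=2T$.
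The scores $2Th_x-d_x$ sum to zero.
Add the hubs at $t=T$ in increasing order of score.
Each prefix $S$ satisfies
\[
\Xi(S,T)\ge\kappa T^2-T+\frac B6+\frac{2T}3+\sum_{x\notin S}(2Th_x-d_x)
\ge\frac{DT^2}{(D+B)^2}-\frac T3+\frac B6 .
\]
For $B\in[0,6u]$ we have $D+B\le4s+2u<0.821$, so $2DT^2/(D+B)^3>0.22>\frac16$.
The right-hand side is therefore decreasing in $B$ on this interval, and
\[
\Xi(S,T)-u\ge\frac{(4s-4u)T^2}{(4s+2u)^2}-\frac T3
\ge\frac{(4s-4u^*)T^2}{(4s+2u^*)^2}-\frac T3
=\frac T3\left(\frac{18(1-4s)(1-s)}{(13s-1)^2}-1\right)=0,
\]
where the last equality is \eqref{eq:s3}.

\paragraph{(Case 2) $B>6u$ and $2h_{\max}(1+2u/B)\ge1$.}
Let $t:=M(1+2u/B)<\frac43s<0.29$.
Add the hubs at $t$, with a heaviest hub last.
Every proper prefix has $h(S)\le1-h_{\max}$, and $2h_{\max}t\ge M$.
Hence every prefix, including $H$, satisfies $\Xi(S,t)\ge\kappa t^2-t+M$.
As $B+2M=2W$, this is at least $u$ if and only if $\kappa t^2\ge2uW/B$.
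With $\xi:=B/(2u)$, $\rho:=W/D$, and $\beta:=B/W\le1$, this condition reads
\begin{align}\label{eq:case2}
\Bigl(\xi+2+\frac1\xi\Bigr)\cdot\rho\Bigl(\frac{1-\beta/2}{1+\rho\beta}\Bigr)^2\ge1 .
\end{align}
We have $\xi>3$ and $\xi=\beta\bigl(2+\frac{1-4s}{2u}\bigr)>26\beta$.
So the first factor is at least $\max\{\frac{16}3,\,26\beta+2\}$.
Also $0.23<\rho<1$, and the second factor increases with $\rho$ on this range.
It is thus at least
\[
g(\beta):=0.23\Bigl(\frac{1-\beta/2}{1+0.23\beta}\Bigr)^2 .
\]
The function $g$ is decreasing on $[0,1]$, with $g(0.13)>0.189$ and $g(1)>0.038$.
It is log-concave there, since $(\ln g)''\le2(0.23^2-\frac14)<0$.
For $\beta\le0.13$, we get $\frac{16}3g(\beta)>1$.
On $[0.13,1]$, the log-concave function $(26\beta+2)g(\beta)$ exceeds $1$ at both endpoints, and hence throughout.
This proves \eqref{eq:case2}.

\paragraph{(Case 3) $B>6u$ and $2h_{\max}(1+2u/B)<1$.}
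Now $h_{\max}<\frac12$, and the bound in Lemma~\ref{lem:bisect} exceeds $2u/B$.
Apply the lemma to the hubs with $h_x>0$; they include both ends of every pair of positive mass.
The pairs have total mass $B/2$, so some fractional bisection $z$ satisfies
\[
\sum_{\{x,x'\}}\frac{w(\{x,x'\})}2\cdot\frac{1+z_xz_{x'}}2>u .
\]
Let $y$ be its fractional coordinate, or any coordinate if none is fractional.
Put $X:=\{x\ne y:z_x=-1\}$, $X':=X\cup\{y\}$, and $p:=(1-z_y)/2$.
Then
\[
h(X)+ph_y=\tfrac12
\qquad\text{and}\qquad
(1-p)\mu(X)+p\mu(X')>u .
\]
Consider the lines $\ell_S(t):=(1-2h(S))t+\mu(S)\le\Xi(S,t)$.
The slope of $\ell_X$ is $2ph_y\ge0$, and that of $\ell_{X'}$ is $-2(1-p)h_y\le0$.
The slopes differ, so the lines meet at some $t^*$.
The combination $(1-p)\ell_X+p\ell_{X'}$ is a constant greater than $u$.
Thus $\ell_X(t)>u$ for $t\ge t^*$, and $\ell_{X'}(t)>u$ for $t\le t^*$.

Add the hubs of $X$ at $t=0.29$.
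Add $y$ at the point of $[-0.29,0.29]$ nearest to $t^*$, and the remaining hubs at $t=-0.29$.
For the states $(S,0.29)$ with $S\subseteq X$, and $(S,-0.29)$ with $S\supseteq X'$, the linear term of $\Xi$ is nonnegative, so $\Xi\ge0.29^2\kappa>u$.
Every other state on the way is $(X,t)$ with $t\ge t^*$, or $(X',t)$ with $t\le t^*$.
This completes the proof of Theorem~\ref{thm:route}. \qed

\section{\texorpdfstring{$(s_q-\eps)$-factor Approximation for \MM{$q$-CSP}}{The Approximation Algorithm}}\label{sec:alg}

In this section, we prove the algorithmic half of Theorem~\ref{thm:main}.
The guarantee does not assume that $\opt=1$.

\begin{theorem}\label{thm:alg}
Fix $q\in\{2,3\}$, an alphabet $\Sigma$, and $\eps\in(0,s_q)$.
Given $(G,\fs,\fe)$, one can find in deterministic polynomial time a reconfiguration sequence from $\fs$ to $\fe$ of value at least $(s_q-\eps)\opt$.
\end{theorem}

\begin{proof}
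Let $R\ge7/\eps$ be a power of two, and let $\eta:=1/(7R^3)$.
For a set $H\subseteq V$ of hubs, let $E_1$ consist of the constraints with at most one non-hub, and let $E_2:=E\setminus E_1$.

\medskip\noindent\textbf{(Step 1) Choosing the hubs.}
Start with $H=\emptyset$.
While some non-hub lies in more than $\eta|E_i|$ constraints of $E_i$ for some $i\in\{1,2\}$, add it to $H$ and update $E_1$ and $E_2$.

We claim that this ends with $|H|=O(\eta^{-1}\log(2m))$.
The integer $\sum_{e\in E_2}(|e\setminus H|-1)$ is at most $2|E_2|$ and never increases.
It is positive before each addition with $i=2$, which multiplies it by at most $1-\eta/2$.
The number of constraints contained in $H$ is at most $|E_1|$ and never decreases.
Each addition with $i=1$ makes it positive and multiplies it by at least $1+\eta$.
The claim follows, and so $|\Sigma|^{|H|}$ and $2^{|H|}$ are polynomial in $m$.

\medskip\noindent\textbf{(Step 2) Solving $E_1$ exactly.}
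Let $K$ be the largest integer such that some sequence from $\fs$ to $\fe$ satisfies at least $K$ constraints of $E_1$ at all times.
We compute $K$ and such a sequence.
Write an assignment as $(\alpha,g)$, where $\alpha\in\Sigma^H$ and $g\in\Sigma^{V\setminus H}$.
The number of constraints of $E_1$ that it satisfies has the form
\[
\sat(\alpha,g)=c(\alpha)+\sum_{v\notin H}c_v(\alpha,g(v)).
\]
For a candidate $K'\le|E_1|$, join $\alpha$ and $\alpha'$ if they differ in one hub and some $g$ has both $\sat(\alpha,g)\ge K'$ and $\sat(\alpha',g)\ge K'$.
Such a $g$ can be found by dynamic programming over the non-hubs, since there are at most $(m+1)^2$ pairs of partial sums.

A sequence that keeps $\sat\ge K'$ yields a walk from $\fs|_H$ to $\fe|_H$ in this graph.
Conversely, such a walk yields such a sequence.
To go from $(\alpha,g)$ to $(\alpha,g')$, first change the variables whose change does not decrease $\sat$, and then the others; the count never falls below the smaller of its two end values.
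Graph search for each $K'$ thus finds $K$.

Put $N:=K+|E_2|$, and note that $m\cdot\opt\le N$.
If $K\ge s_qN$, we output the sequence just found.
From now on, assume that $K<s_qN$.

\medskip\noindent\textbf{(Step 3) Obtaining a route.}
Give weight $\omega_e:=1/N$ to each $e\in E_2$, and weight $\omega_e:=K/(N|E_1|)$ to each $e\in E_1$.
These weights sum to $1$ and are at most $1/N$.
An assignment that satisfies weight $s_q-\eps$ therefore satisfies at least $(s_q-\eps)N\ge(s_q-\eps)m\cdot\opt$ constraints.
By Step 1, the constraints containing any given non-hub have total weight at most $\eta$.

The profile $w(J):=\sum_{e:\,e\cap H=J}\omega_e$ has $W=K/N<s_q$.
Fix a route of value at least $s_q$, given by Theorem~\ref{thm:route}.
To each state $(S,\theta)$ on it, associate the \emph{position} $(S,j)$ with $j:=\max\{1,\lceil R\theta\rceil\}$.
The positions form a chain from $(\emptyset,1)$ to $(H,R)$, in which each step adds one hub or increments $j$.

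\medskip\noindent\textbf{(Step 4) Rounding the route.}
Give the non-hubs uniform $6$-wise independent labels in $[R]$.
To \emph{switch} a variable is to change it from its value in $\fs$ to its value in $\fe$.
Follow the chain, switching each hub when it is added.
Switch the non-hubs with label $j$ just before $j$ is incremented, or at the very end if $j=R$.

For a position $(S,j)$, let $\bm Y^+$ be the weight of the constraints whose hubs all lie in $S$ and whose non-hubs all have labels below $j$.
Let $\bm Y^-$ be the weight of those whose hubs all lie outside $S$ and whose non-hubs all have labels above $j$.
These two sets of constraints are disjoint, and both are satisfied as long as we are at this position.
By \eqref{eq:Phi}, $\E[\bm Y^++\bm Y^-]\ge s_q-3/R$.
Two constraints with no common non-hub contribute independently, so $\operatorname{Var}[\bm Y^\pm]\le\sum_e\omega_e\cdot3\eta=3\eta$.

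Along the chain, $\bm Y^+$ is nondecreasing and $\bm Y^-$ is nonincreasing.
For each $i\in[R]$, consider $\bm Y^+$ at the first position where its mean is at least $i/R$, and $\bm Y^-$ at the last position where its mean is at least $i/R$, when these exist.
By Chebyshev's inequality, the probability that one of these at most $2R$ variables is more than $1/R$ below its mean is at most $6\eta R^3<1$.
Fix a labeling for which none is.
By monotonicity, $\bm Y^\pm\ge\E[\bm Y^\pm]-2/R$ at every position.
The resulting sequence always satisfies weight at least $s_q-7/R\ge s_q-\eps$.

\medskip\noindent\textbf{(Step 5) Finding the sequence.}
Enumerate the polynomially many labelings, and for each sort the non-hubs by label.
Let $f_{S,i}$ be the assignment in which exactly the hubs in $S$ and the first $i$ non-hubs have switched.
There are polynomially many such assignments, so a bottleneck path computation finds the best sequence through them.
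For some labeling, the sequence of Step 4 is among the candidates.
\end{proof}

\section{\texorpdfstring{$\NP$-hardness of $(s_q+\eps)$-factor Approximation for \MM{$q$-CSP}}{NP-hardness of Approximation}}\label{sec:hard}

In this section, we prove the hardness half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
For $q\in\{2,3\}$ and every $\eps>0$, there is an alphabet over which \Gap{1,s_q+\eps}{$q$-CSP} is $\NP$-hard.
The same holds for \Gap{1,\sqrt5-2+\eps}{3-CSP} on simple instances.
\end{theorem}

Hardness extends to larger alphabets by duplicating a symbol.
Corollary~\ref{cor:main} thus follows from Theorems~\ref{thm:known}, \ref{thm:alg}, and~\ref{thm:hard}.
Below we fix $\eps\le0.01$ and prove soundness with an additive error of $O(\eps)$, which suffices.

\subsection{Common Framework}

\begin{lemma}\label{lem:expand}
There is an alphabet $\Gamma$ over which it is $\NP$-hard to distinguish satisfiable 2-CSP instances from those in which all assignments have value at most $\eps$, even under the following conditions.
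The graph $(U,F)$ is simple and bipartite.
If $\nu$ is the distribution that picks a random side and a uniform vertex in it, then $\nu(v)\le\eps$ for each $v\in U$, and each $Z\subseteq U$ contains at most a $(\nu(Z)^2+\eps)$-fraction of the edges.
\end{lemma}

\begin{proof}
Take an instance from Theorem~\ref{thm:raz} with soundness $\eps/2$ and sides $A_1,A_2$.
By taking disjoint copies, we may assume that the sides are large.
Let $\ell:=\lceil2/\eps\rceil$.
The new sides are $A_1^\ell$ and $A_2^\ell$, and a label is an $\ell$-tuple of old labels.
To sample an edge, choose $i\in[\ell]$, put a random old edge in coordinate $i$, and fill all other coordinates of both tuples independently and uniformly.
The constraint is the old constraint on coordinate $i$.
Satisfiability is preserved.
So is soundness, since fixing $i$ and the other coordinates turns a new assignment into an old one.

For $j\in\{1,2\}$, let $p_j$ be the density of $Z$ in $A_j^\ell$.
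Let $p_j+\phi_{j,i}(a)$ be its density among the tuples whose $i$th coordinate is $a$.
Mean-zero functions of different coordinates are orthogonal, so $\sum_i\|\phi_{j,i}\|_2^2\le1$.
By biregularity and the Cauchy--Schwarz inequality, the fraction of edges inside $Z$ is
\[
p_1p_2+\frac1\ell\sum_{i\in[\ell]}\E_{\text{old edge }(\bm a_1,\bm a_2)}\bigl[\phi_{1,i}(\bm a_1)\phi_{2,i}(\bm a_2)\bigr]
\le p_1p_2+\frac1\ell\le\nu(Z)^2+\frac\eps2 .
\]
An edge has a parallel copy only if a second coordinate also forms an old edge.
This has probability $o(1)$, as the old degrees are bounded.
Deleting these edges changes all fractions by $o(1)$.
\end{proof}

\paragraph{Reduction.}
Each reduction starts from Lemma~\ref{lem:expand} and adds $n\in\{2,3\}$ hubs $x_1,\dots,x_n$ to $U$.
The alphabet is $\{0,\dots,5\}\times\Gamma$, and the two components of a symbol are its \emph{phase} and its \emph{label}.
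Every constraint requires its variables to be \emph{synchronized}: their phases must differ pairwise by at most $1$.
An \emph{edge constraint} is one that contains both ends of an edge of $F$.
It additionally requires their labels to satisfy that edge, unless the phases of its variables are all $0$ or all $5$.

It thus remains only to specify a distribution on sets of variables.
We will use a mixture of at most three explicit distributions with constant coefficients.
Rounding the coefficients to rationals and repeating constraints gives an instance of polynomial size, and changes every value by at most $\eps$.
We analyze the unrounded mixture.

The assignments $\fs$ and $\fe$ give all variables phase $0$ and phase $5$, respectively, with a fixed label.
Both satisfy all constraints.

\paragraph{Completeness.}
Suppose that the 2-CSP instance is satisfiable.
While all phases are $0$, change the labels of $U$ to a satisfying assignment.
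Raise the phases in five sweeps, each of which increments every phase once.
Then restore the fixed label.
No constraint is ever violated.

\paragraph{A criterion for soundness.}
From now on, suppose that each labeling of $U$ satisfies at most an $\eps$-fraction of $F$.
Call a variable \emph{high} if its phase is at least $3$, and \emph{low} otherwise.
Call a hub \emph{central} if its phase is $2$ or $3$.
For an assignment, let $k$ be the number of high hubs, and let $\theta$ be the $\nu$-measure of the high variables in $U$.

\begin{lemma}\label{lem:barrier}
Let $\tau_0>0$ and $\tau_1,\dots,\tau_n\ge0$.
Suppose that $\tau_i+\tau_j\le1$ whenever $i+j=n\pm1$, and $\tau_i+\tau_j\le1-\eps$ whenever $i+j=n$.
Call an assignment \emph{early} if $\theta<\tau_k$, and \emph{late} if $\theta>1-\tau_{n-k}$.
Then every reconfiguration sequence from $\fs$ to $\fe$ contains an assignment that is neither early nor late.
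\end{lemma}

\begin{proof}
The assignment $\fs$ is early, $\fe$ is late, and no assignment is both.
If the lemma fails, an early assignment with parameters $(k,\theta)$ is followed by a late one with parameters $(k',\theta')$.
Then $\theta'-\theta>1-\tau_k-\tau_{n-k'}$.
If $k'=k\pm1$, a hub was changed, so the left-hand side is $0$, while the right-hand side is nonnegative.
If $k'=k$, the left-hand side is at most $\eps$, while the right-hand side is at least $\eps$.
\end{proof}

For each target $s$, we will choose $\tau$ so that every assignment of value greater than $s+3\eps$ is early or late.
Replacing each phase $i$ by $5-i$ preserves values and exchanges early with late.
We use this symmetry freely.

\subsection{Soundness for \texorpdfstring{$q=3$}{q=3}}

Let $s:=s_3$ and $n:=3$. The constraints are placed on
\begin{itemize}
\item $\{x_i,v,v'\}$, for a random hub $x_i$ and a random edge $vv'\in F$, with probability $A:=1-s$;
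\item $\{x_i,x_j,v\}$, for a random pair of distinct hubs and $v\sim\nu$, with probability $B:=\frac32(5s-1)$;
\item $\{x_1,x_2,x_3\}$, with probability $C:=s-B=\frac12(3-13s)$.
\end{itemize}
Define
\[
V_3(\theta):=A\theta^2+B\theta+C,\qquad
V_2(\theta):=\frac A3\bigl(2\theta^2+(1-\theta)^2\bigr)+\frac B3\theta,
\]
and let $V_1(\theta):=V_2(1-\theta)$ and $V_0(\theta):=V_3(1-\theta)$.
We have $V_2(\frac12)=\frac A4+\frac B6=s$.
Comparing constant terms then gives
\[
V_2(\theta)-s=A(\theta-\theta_0)(\theta-\tfrac12),
\qquad\text{where }\theta_0:=\frac{2(1-4s)}{3(1-s)}=0.1569\ldots.
\]
The linear function $V_3-V_2$ vanishes at $\frac{A-3C}{2(A+B)}=\frac{37s-7}{2(13s-1)}$, which equals $\theta_0$ because $97s^2+64s-17=0$.
So $V_3(\theta_0)=s$, and $V_3$ is increasing.
Take $(\tau_0,\dots,\tau_3):=(1-\theta_0,\frac12,\theta_0,0)$.
This satisfies the hypotheses of Lemma~\ref{lem:barrier}, and $V_k(\theta)>s$ implies early or late.

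Consider an assignment of value greater than $s+3\eps$.

\begin{description}
\item[(Case 1)] At most one hub is central.
A synchronized set with both high and low variables has all its phases in $\{2,3\}$, so it cannot contain two hubs.
Apart from an $\eps$-fraction of the edge constraints, every satisfied constraint is therefore entirely high or entirely low.
By Lemma~\ref{lem:expand}, the value is at most $V_k(\theta)+2\eps$.
So the assignment is early or late.

\item[(Case 2)] No hub has phase $0$ or $5$.
Then every edge constraint checks its labels, and the value is at most $B+C+\eps=s+\eps$.
So this case does not occur.

\item[(Case 3)] Two hubs are central, and the third has phase $0$ or $5$; by symmetry, phase $0$.
Let $p\ge\theta$ be the measure of the variables in $U$ with nonzero phase.
The third hub is not synchronized with either of the others, and a central hub is not synchronized with any variable of phase $0$.
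Hence the value is at most $\frac A3(1-p)^2+\frac B3p+2\eps$, and
\[
s<\frac A3(1-p)^2+\frac B3p\le V_2(p).
\]
For $p\ge\frac12$, the middle expression is at most $\frac A{12}+\frac B3<s$.
So $p<\frac12$, and then $V_2(p)>s$ forces $p<\theta_0$.
Since $k\le2$ and $\theta<\theta_0$, the assignment is early.
\end{description}
By Lemma~\ref{lem:barrier}, $\opt\le s_3+3\eps$.

\subsection{Soundness for \texorpdfstring{$q=2$}{q=2}}

Let $s:=s_2$, $\delta:=\delta_2$, and $n:=2$. The constraints are placed on
\begin{itemize}
\item $\{v,v'\}$, for a random edge $vv'\in F$, with probability $c:=1-s=0.5119\ldots$;
\item $\{x_i,v\}$, for a random hub $x_i$ and $v\sim\nu$, with probability $a:=s/(1+\delta)=0.4442\ldots$;
\item $\{x_1,x_2\}$, with probability $b:=a\delta=0.0438\ldots$.
\end{itemize}
With $Q(\theta):=c(\theta^2+(1-\theta)^2)$, define
\[
V_2(\theta):=Q(\theta)+a\theta+b,\qquad V_1(\theta):=Q(\theta)+\frac a2,\qquad V_0(\theta):=V_2(1-\theta).
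\]
Since $\delta$ attains the minimum in \eqref{eq:constants}, we have $\frac{a+c}2+2c\delta^2=s$.
So $V_1(\theta)>s$ exactly when $|\theta-\frac12|>\delta$.
The convex quadratic $V_2-s$ has the roots $\frac12-\delta$ and $\frac12+\delta-\frac a{2c}<0.17$.
Take $(\tau_0,\tau_1,\tau_2):=(\frac12+\delta,\frac12-\delta,\frac38)$.
Again Lemma~\ref{lem:barrier} applies, and $V_k(\theta)>s$ implies early or late.

Consider an assignment of value greater than $s+3\eps$.
Let $\alpha\le1-\theta$ and $\beta\le\theta$ be the measures of the variables in $U$ with phases $0$ and $5$, respectively, and let $\gamma:=1-\alpha-\beta$.
At most an $(\alpha^2+\beta^2+3\eps)$-fraction of the edge constraints is satisfied.

If no hub is central, every satisfied constraint that contains a hub is entirely high or entirely low.
The value is then at most $V_k(\theta)+3\eps$, so the assignment is early or late.

Now let some hub be central, and suppose that the assignment is neither early nor late.
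All $\tau_i$ are at least $\frac38$, so $\theta\in[\frac38,\frac58]$ and $\alpha,\beta\le\frac58$.
A central hub is synchronized with variables of measure at most $\gamma$.
A non-central hub is synchronized only with high variables or only with low ones, and hence with measure at most $\frac58$.
The value is thus at most $3\eps$ plus
\[
b+\frac a2\Bigl(\gamma+\max\{\gamma,\tfrac58\}\Bigr)+c(\alpha^2+\beta^2).
\]
This is a convex function on the polygon given by $0\le\alpha,\beta\le\frac58$ and $\alpha+\beta\le1$.
Up to symmetry, the vertices are $(0,0)$, $(\frac58,0)$, and $(\frac58,\frac38)$.
The values there are $a+b=s$, $b+\frac a2+\frac{25c}{64}<0.47$, and $b+\frac{5a}{16}+\frac{17c}{32}<0.46$.
None exceeds $s$, which is a contradiction.
Therefore $\opt\le s_2+3\eps$.

\subsection{Simple Instances}

Let $n:=2$, $A:=2/\sqrt5$, and $\delta:=(1-A)/A=\frac{\sqrt5}2-1$.
Place one edge constraint on $\{x_i,v,v'\}$ for each $i\in\{1,2\}$ and $vv'\in F$.
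For each of $\lfloor2\delta|F|\rfloor$ fresh variables $y$, place a constraint on $\{x_1,x_2,y\}$ that ignores $y$ and requires the two hubs to be synchronized.
This instance is simple, and completeness holds as before.
Up to $o(1)$, the two kinds of constraints have weights $A$ and $1-A$.

If both hubs are central, the value is at most $1-A+\eps<\sqrt5-2$.
Otherwise, as in Case 1 for $q=3$, it is at most $V_k(\theta)+2\eps$, where
\[
V_2(\theta):=A\theta^2+1-A,\qquad V_1(\theta):=\frac A2\bigl(\theta^2+(1-\theta)^2\bigr),\qquad V_0(\theta):=V_2(1-\theta).
\]
We have $V_1(\frac12\pm\delta)=V_2(\frac12-\delta)=A(\frac14+\delta^2)=\sqrt5-2$.
Lemma~\ref{lem:barrier} with $\tau:=(\frac12+\delta,\frac12-\delta,0)$ gives $\opt\le\sqrt5-2+3\eps$.
This completes the proof of Theorem~\ref{thm:hard}. \qed

\section{\texorpdfstring{Approximation Threshold of \MM{E$k$-SAT}}{Approximation Threshold of Maxmin Ek-SAT Reconfiguration}}\label{sec:sat}

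In this section, we prove Theorem~\ref{thm:intro-sat}.

\begin{theorem}\label{thm:sat}
There is an absolute constant $c$ such that the following hold for every sufficiently large fixed $k$.
\begin{enumerate}
\item Given an E$k$-CNF formula and two satisfying assignments, one can find in deterministic polynomial time a reconfiguration sequence between them of value at least $1-\frac1k-k^22^{-k}-2^{-k/3}$.
\item \Gap{1,s}{E$k$-SAT} is $\PSPACE$-hard for $s=1-\frac1{k+c}$.
\item For $s=1-\frac1k+\frac c{k^{3/2}}$, it is $\PSPACE$-hard even if all clauses are distinct.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1]
Give the variables uniform $k$-wise independent labels in $[2^k]$.
Starting from $\fs$, flip the variables with labels at most $2^{k-1}$, in increasing order of label, and call the result $\bm g_1$.
Do the same from $\fe$ with an independent labeling, obtaining $\bm g_2$.
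Our sequence goes from $\fs$ to $\bm g_1$, then to $\bm g_2$ by updating the variables in a fixed order, and then to $\fe$ by reversing the second walk.
Let $\bm Y_1$, $\bm Y_2$, and $\bm Y_3$ be the fractions of clauses that are violated at some time in the first, last, and middle parts, respectively.

Consider a clause with $j\ge1$ true literals under $\fs$.
If $j=k$, it is violated in the first part with probability $2^{-k}$.
If $j<k$, it is violated there only if its $j$ true literals precede all its other literals in the order.
Two of its labels coincide with probability at most $k^22^{-k}$.
If none do, the order is uniformly random, and the event has probability $1/\binom kj\le\frac1k$.
So $\E[\bm Y_1]\le p:=\frac1k+k^22^{-k}$, and likewise $\E[\bm Y_2]\le p$.
Put $\gamma:=2^{-k/3}$.
By Markov's inequality, each of $\bm Y_1,\bm Y_2$ is below $p+\gamma$ with probability at least $\frac\gamma{p+\gamma}\ge\gamma$.
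They are independent, so both are below $p+\gamma$ with probability at least $\gamma^2$.

In the middle part, a clause sees $k+1$ successive assignments to its variables, each of which is uniformly distributed.
Hence $\Pr[\bm Y_3>\frac1k]\le k(k+1)2^{-k}<\gamma^2$ for large $k$.
Some pair of labelings therefore makes all three fractions at most $p+\gamma$, and we find it by enumeration.
\end{proof}

\begin{proof}[Proof of part 2]
Let $\varphi$ be an instance from Theorem~\ref{thm:pcrp} with $m$ clauses, and let $P:=\lceil\eta_0m\rceil$.
Add variables $z_1,\dots,z_k$ that are false in both end assignments.
Replace each clause $C$ of $\varphi$ by $C\vee z_1\vee\dots\vee z_{k-3}$.
For each $i\in[k]$, add $P$ copies of the clause $\neg z_i\vee\bigvee_{j\ne i}z_j$.

A sequence of satisfying assignments for $\varphi$ extends to one for the new formula by keeping every $z_i$ false.
In the soundness case, a sequence that keeps every $z_i$ false violates at least $P$ padded clauses at some point.
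Any other sequence reaches an assignment with exactly one true $z_i$, which violates $P$ added clauses.
There are at most $(k+1/\eta_0)P$ clauses, so $\opt\le1-\frac1{k+1/\eta_0}$.
\end{proof}

\begin{proof}[Proof of part 3]
Since occurrences in $\varphi$ are bounded, deleting duplicate clauses changes $\eta_0$ by only a constant factor.
We may also assume that $m$ is large, as small instances can be solved directly.
Let $\ell:=\lceil\sqrt k\rceil$, and let $d$ be the largest even integer with $P:=\ell d^2/2\le\eta_0m$.
Then $m\le2P/\eta_0$.
Fix a simple $d$-regular graph on $[\ell d]$; it has $P$ edges.
Add variables $z_1,\dots,z_{k-2}$ and $y_1,\dots,y_{\ell d}$, all false in both end assignments.
The new formula has the following clauses, all distinct:
\begin{itemize}
\item $C\vee z_1\vee\dots\vee z_{k-3}$, for each clause $C$ of $\varphi$;
\item $\neg z_i\vee\bigvee_{j\ne i}z_j\vee y_a\vee y_b$, for each $i\in[k-2]$ and each edge $ab$;
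\item $\neg y_a\vee y_b\vee z_1\vee\dots\vee z_{k-2}$, for all ordered pairs $a\ne b$.
\end{itemize}
There are at most $(2/\eta_0+k+2\ell)P$ of them.
Completeness holds by keeping all new variables false.

For soundness, consider the first moment at which some $z_i$ is true or $d$ of the variables $y_a$ are true.
If there is no such moment, at least $P$ clauses of the first kind are violated at some point.
If $z_i$ has just become true, the true variables $y_a$ touch fewer than $d^2$ edges, so at least $P-d^2=(1-2/\ell)P$ clauses of the second kind are violated.
Otherwise, $d(\ell d-d)\ge P$ clauses of the third kind are violated.
In every case,
\[
\opt\le1-\frac{1-2/\ell}{k+2\ell+2/\eta_0}=1-\frac1k+O(k^{-3/2}). \qedhere
\]
\end{proof}

\end{document}
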